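# Eigen expansions under a necessary and sufficient spectral condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C$ be a covariance operator with eigenvalues $\lambda_k$, estimated from $n$ observations. We determine, for an arbitrary spectrum, when the first-order expansions of the $j$-th empirical eigenvalue and eigenfunction are valid. They hold if and only if $\sum_{k\ne j}\lambda_j\lambda_k/(\lambda_j-\lambda_k)^2=o(n)$ and the signed sum $\sum_{k\neq j}\lambda_k/(\lambda_j-\lambda_k)$ is $o(\sqrt n)$. After a bias correction the second condition can be weakened to $j=o(n)$, even if the bias exceeds the spectral gap. The results apply to independent observations whose quadratic forms concentrate, and to independent score series with short or long memory. We also recover Jirak's uniform expansions in their original generality, with a linear instead of an exponential moment requirement.

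## 1. Introduction

Functional principal component analysis estimates the eigenvalues $\lambda_j$ and eigenfunctions $e_j$ of a covariance operator $\mathcal C$ by the eigenvalues $\hat\lambda_j$ and eigenfunctions $\hat e_j$ of
$$\hat{\mathcal C}=\frac1n\sum_{t=1}^n(X_t-\bar X_n)\otimes(X_t-\bar X_n).\tag{1.1}$$
Put $I_{k,l}=\langle(\hat{\mathcal C}-\mathcal C)e_k,e_l\rangle$. Inference rests on the approximations
$$\hat\lambda_j-\lambda_j\approx I_{j,j},\qquad \hat e_j-e_j\approx L_j:=\sum_{k\ne j}\frac{I_{k,j}}{\lambda_j-\lambda_k}e_k.\tag{1.2}$$
These are classical for fixed $j$ [1, 8], and were extended to slowly growing $j$ in [11]. To describe how far they reach, set
$$r_j=1+\sum_{k\ne j}\frac{\lambda_k}{|\lambda_j-\lambda_k|},\qquad b_j=\sum_{k\ne j}\frac{\lambda_k}{\lambda_j-\lambda_k},\qquad \Lambda_j=\sum_{k\ne j}\frac{\lambda_j\lambda_k}{(\lambda_j-\lambda_k)^2}.$$

Jirak [12] proved uniform versions of (1.2) for dependent data. He assumed $r_j\lesssim n^{1/2-\mathfrak a}$, $\Lambda_j\lesssim n^{1-2\mathfrak a}$ and $\lambda_j\gtrsim n^{-\mathfrak h}$, with a number of moments exponential in $\mathfrak h/\mathfrak a$. Jirak and Wahl [13] reached the relative rank condition $r_j=o(\sqrt n)$. They showed that it is sharp if only moments of individual scores are assumed, and they single out the regime $r_j/\sqrt n\to\infty$ as a difficult question. For IID sub-Gaussian data, Wahl [19] obtained perturbation series when $r_j\lambda_j/\psi_j\le cn$, where $\psi_j=\min_{k\ne j}|\lambda_j-\lambda_k|$. Each of these conditions keeps $\hat\lambda_j$ within a fraction of the gap $\psi_j$ from $\lambda_j$.

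We show that this localisation is not needed in two large classes of models. Subject to the mild side conditions of Theorem 2.4,
$$\text{the expansions of [12] hold}\iff \Lambda_j=o(n)\ \text{ and }\ b_j=o(\sqrt n).\tag{1.3}$$
If the bias is subtracted from $\hat\lambda_j$, then $\Lambda_j+j=o(n)$ suffices for independent observations, and a similar statement holds for time series. No decay, convexity or dimension assumption is made.

The paper is organised as follows. Section 2 states the expansions, compares them with earlier work and discusses optimality. The expansions are proved in Section 3 and the optimality results in Section 4.

## 2. Notation and main asymptotic expansions

We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable and $|\cdot|$ for the norm of a vector. The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_{HS}$ and $\|\cdot\|_{\rm tr}$. Fix $q\ge2$ and $\kappa\ge1$. Outside the examples, the constants $c,C$ and those in $\lesssim$, $\asymp$, $O(\cdot)$ depend only on $q$ and $\kappa$.

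Let $\mathcal C=\sum_k\lambda_ke_k\otimes e_k$ be of trace class, with $\lambda_1\ge\lambda_2\ge\dots>0$. Here $(e_k)$ is an orthonormal basis of a real Hilbert space of dimension at least two. Let $\hat{\mathcal C}$ be a random compact self-adjoint operator, with eigenvalues ordered by the max-min principle and unit eigenfunctions satisfying $\langle\hat e_j,e_j\rangle\ge0$. Everything may depend on $n$. Any eigenvalue $\lambda_j$ that we expand is assumed to be simple.

When $\hat{\mathcal C}$ is given by (1.1), the $X_t$ are assumed to have a common mean and covariance operator $\mathcal C$. We then define the scores and the centred score vectors by
$$\eta_{t,k}=\lambda_k^{-1/2}\langle X_t-\mathbb EX_t,e_k\rangle,\qquad \bar\eta_k=\frac1n\sum_t\eta_{t,k},\qquad \xi_k=(\eta_{t,k}-\bar\eta_k)_{t\le n},$$
and put $T_k=\mathbb E\xi_k\xi_k^\top$. Let $\mathcal Q$ be the class of finite-dimensional random vectors $\zeta$ with $\mathbb E\zeta\zeta^\top\preceq I$ and
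$$\|\zeta^\top A\zeta-\mathbb E\zeta^\top A\zeta\|_q\le\kappa\|A\|_{HS}\quad\text{for all symmetric }A.$$

**Assumption 2.1.** One of the following holds.

- **(A0)** $\|I_{k,l}\|_q\le\kappa(\lambda_k\lambda_l/n)^{1/2}$ for all $k,l$.
- **(A1)** $\hat{\mathcal C}$ is given by (1.1), the $X_t$ are independent, and $(\eta_{t,k})_{k\le d}\in\mathcal Q$ for all $t,d$.
- **(A2)** $\hat{\mathcal C}$ is given by (1.1), and the series $(\eta_{t,k})_{t\le n}$ are independent across $k$. For one positive definite matrix $\Gamma$ with $\|\Gamma\|_{HS}\le\kappa\sqrt n$, we have $\Gamma^{-1/2}(\eta_{t,k})_{t\le n}\in\mathcal Q$ for all $k$.

*General operators.* Conditions (D1) and (D3) of [12] imply (A0), with $n$ in the role of $m$. This case therefore includes the lag and long-run operators that satisfy those conditions. Both (A1) and (A2) imply (A0) with a larger constant.

*Independent observations.* By Whittle's inequality [21], independent standardised coordinates with bounded $2q$-th moments give a vector in $\mathcal Q$, for suitable $\kappa$. Four moments thus suffice when $q=2$. The scores in (A1) need not be independent.

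*Dependence.* For an example of (A2), let $\eta_{t,k}=\sum_i\alpha_{i,k}\epsilon_{t-i,k}$, with independent standardised innovations having bounded $2q$-th moments. Suppose that $|\sum_i\alpha_{i,k}e^{\mathrm iix}|^2\le f(x)$ for all $k$, where $f\ge1$ is even and square integrable on $[-\pi,\pi]$. Take for $\Gamma$ the Toeplitz matrix of $f$. Then $\Gamma^{-1/2}(\eta_{t,k})_t$ is the image of the innovations under a contraction, so it lies in $\mathcal Q$. This covers fractional integration with memory parameters $0\le d_k\le d<1/4$, which corresponds to the threshold $\alpha>3/4$ in [12, Section 2.2].

To each case we attach a bias $\beta_j$ and a rate $\varepsilon_j$. Put $\theta_j=\sqrt{(\Lambda_j+j)/n}$.

| Case | $\beta_j$ | $\varepsilon_j$ |
|---|---|---|
| (A0) | $0$ | $r_j/\sqrt n$ |
| (A1) | $b_j$ | $\theta_j$ |
| (A2) | $\mu_j-\operatorname{tr}T_j$ | $(1+h_j)\theta_j+\lVert W_j\rVert/n$ |

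In the last row,
$$W_j=\sum_{k\ne j}\frac{\lambda_k}{\lambda_j-\lambda_k}T_k,\qquad h_j=n^{-3/2}\|W_j\|_{HS}\sup_k\|T_k-T_j\|_{HS},$$
and $\mu_j$ is the solution in $(\|W_j\|,\infty)$ of
$$\operatorname{tr}\big(T_j(\mu_j-W_j)^{-1}\big)=1.\tag{2.1}$$
If $2\|W_j\|<\operatorname{tr}T_j$, monotonicity shows that this solution exists, is unique, and gives $|\beta_j|\le\|W_j\|$. Otherwise we set $\beta_j=0$.

If all score series have the same autocovariance, then $h_j=0$ and $W_j=b_jT_1$. If their spectral density is also bounded, then $\varepsilon_j\to0$ is equivalent to $\theta_j\to0$. In all three cases, $\varepsilon_j\lesssim r_j/\sqrt n$ whenever $r_j\le\sqrt n$.

With $\ell_j=\sqrt{\Lambda_j/n}$, define the normalised remainder
$$\begin{aligned}\mathcal R_j(\beta)={}&\frac{\sqrt n}{\lambda_j}\Big|\hat\lambda_j-\lambda_j-I_{j,j}-\frac{\beta\lambda_j}n\Big|+\frac1{\ell_j}\Big|\hat e_j-e_j+\frac{e_j}2|\hat e_j-e_j|^2-L_j\Big|\\&+\frac1{\ell_j^2}\Big||\hat e_j-e_j|^2-|L_j|^2\Big|.\end{aligned}$$
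For $\beta=0$, the three terms are the remainders in Theorems 2.5 and 2.6 of [12], each divided by the order of its leading term.

**Theorem 2.2.** *Under Assumption 2.1 there is an event $\mathcal A_j$ such that*
$$P(\mathcal A_j^c)\lesssim\varepsilon_j^{q/2},\qquad \big\|\mathcal R_j(\beta_j)\mathbf 1_{\mathcal A_j}\big\|_{q/4}\lesssim\varepsilon_j.$$
*In particular, $\mathcal R_j(\beta_j)=O_P(\varepsilon_j)$ whenever $\varepsilon_j\to0$.*

No lower bound on $\lambda_j$ is required. If one is available, the indicator can be removed.

**Corollary 2.3.** *Let $p,\mathfrak h\ge1$ and $0<\mathfrak a\le1/2$, and let Assumption 2.1 hold with $q\ge4p(\mathfrak h+2)/\mathfrak a$. If $\max_{j\le J}\varepsilon_j\le\kappa n^{-\mathfrak a}$ and $\operatorname{tr}\mathcal C\le\kappa n^{\mathfrak h}\lambda_{J+1}$, then*
$$\Big\|\max_{j\le J}\mathcal R_j(\beta_j)\Big\|_p\lesssim J^{1/p}n^{-\mathfrak a}.$$

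### 2.1. Previous results and comparison

Under (A0), Corollary 2.3 gives the conclusions of [12, Theorems 2.5 and 2.6], with $q=p2^{\lceil\mathfrak h/\mathfrak a\rceil+4}$ reduced to $4p(\mathfrak h+2)/\mathfrak a$. We include this case so that the original framework is covered. Its range $r_j=o(\sqrt n)$ is due to [13], and our proof of it uses the resolvent weighting of [15, 19]. The factor model in [13] shows that a larger range requires an assumption on the joint law of the scores.

The main contribution lies in (A1) and (A2). Two examples show the gain, which we state for (A1). For $\lambda_k=k^{-\alpha}$, the summands of $b_j$ are $1/((k/j)^\alpha-1)$. For $k<2j$ they equal $j/(\alpha(k-j))+O(1)$, and the singular parts cancel in $b_j$.

- If $\alpha>1$, then $r_j\asymp j\log(2j)$, $|b_j|\lesssim j$ and $\Lambda_j\asymp j^2$.
- If $\alpha=1/2$, the dimension is $n$ and $j\le\sqrt n$, then $r_j\asymp b_j\asymp\sqrt{jn}$ and $\Lambda_j\asymp j^2+\sqrt{jn}$ for large $n$.

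The spectral conditions then allow the following indices.

| Condition | $\alpha>1$ | $\alpha=1/2$, dimension $n$ |
|---|---|---|
| Jirak [12] | $j\log j\lesssim n^{1/2-\mathfrak a}$ | none |
| Jirak–Wahl [13] | $j\log j=o(\sqrt n)$ | none |
| Wahl [19] | $j\sqrt{\log j}\le c\sqrt n$ | $j\le cn^{1/3}$ |
| Theorem 2.2 | $j=o(\sqrt n)$ | $j=o(\sqrt n)$ |

In the second example the bias of $\hat\lambda_j$ is of order $\psi_j\sqrt{j^3/n}$. For $n^{1/3}\ll j\ll n^{1/2}$ it spans an unbounded number of gaps, yet $\hat e_j$ still obeys (1.2). This regime is inaccessible to arguments that first locate $\hat\lambda_j$ within the gap around $\lambda_j$, such as those in [5, 13, 18, 19].

For IID data satisfying (A1) with $q>2$, and $\operatorname{Var}(\eta_{1,j}^2)$ bounded away from zero, Theorem 2.2 and Lyapunov's theorem give
$$\sqrt{\frac n{\operatorname{Var}(\eta_{1,j}^2)}}\Big(\frac{\hat\lambda_j}{\lambda_j}-1-\frac{b_j}n\Big)\xrightarrow{d}\mathcal N(0,1)\quad\text{whenever }\Lambda_j+j=o(n).$$
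The correction $b_j/n$ goes back to Lawley [14] in fixed dimension. It also describes outliers in spiked models [3, 16]; see [9] for a growing number of spikes.

The closest recent work is that of Dinh, Le and Ho [10]. Under an IID version of (A1) with $q=4$, they allow the eigenvalue displacement to exceed the gaps, and they obtain matching bounds and a consistency criterion for the leading eigenvector. They require a leading block of bounded size, with constants depending on that size. Here both $j$ and the number of eigenvalues near $\lambda_j$ may grow.

### 2.2. Spectral gap: optimality

The precise form of (1.3) is as follows.

**Theorem 2.4.** *Fix $q>2$ and $\kappa$, and let $j=j_n$. Assume one of the following:*

- *(A1) holds, and $\mathbb EI_{k,j}^2\ge\lambda_k\lambda_j/(\kappa n)$ for all $k\ne j$;*
- *(A2) holds, $T_k=T_1$ for all $k$, and $\|T_1\|=o(\sqrt n)$.*

*Then $\mathcal R_j(0)\to0$ in probability if and only if $\Lambda_j=o(n)$ and $b_j=o(\sqrt n)$.*

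Necessity thus holds for every distribution in these classes and every sequence of spectra. For $\lambda_k=k^{-\alpha}$ with $\alpha>1$, the expansions are valid exactly when $j=o(\sqrt n)$.

The condition on $\Lambda_j$ also governs consistency.

**Corollary 2.5.** *Under (A1) with $q\ge4$,*
$$\mathbb E|\hat e_j-e_j|^2\lesssim\Lambda_j/n+(j/n)^{q/4}.$$
*If the $X_t$ are IID Gaussian and $j<n$, then $\mathbb E|\hat e_j-e_j|^2\ge\frac14\min(1,\Lambda_j/n)$.*

The lower bound is of the equivariant type developed by Wahl [20], and we include a short proof. For Gaussian data and $j=o(n)$, it follows that $\hat e_j$ is consistent if and only if $\Lambda_j=o(n)$. For $\lambda_k=k^{-\alpha}$ with $\alpha>1$, the Gaussian risk has order $\min(1,j^2/n)$ for all $j<n$. This removes the logarithmic factor in the upper bound of [15] over the whole range. We do not determine the risk when the term $(j/n)^{q/4}$ dominates.

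## 3. Proofs of the asymptotic expansions

Fix $j$ and drop it from $b,r,\Lambda,\ell,L,\theta,\varepsilon,\beta,W,h$. For $k\ne j$ put $a_k=\lambda_k/\lambda_j$ and $w_k=a_k/(1-a_k)$, so that $\Lambda=\sum_kw_k^2/a_k$. The $k$-th summand equals $x(1+x)$, where $x=w_k>0$ for $k>j$ and $x=-w_k-1>0$ for $k<j$. Hence
$$|b+j-1|\le\Lambda,\qquad \sum_kw_k^2\le2\Lambda+j-1,\qquad \max_kw_k^2\le1+2\Lambda.\tag{3.1}$$
In all three cases, $\varepsilon\ge\max(\ell,n^{-1/2})$.

We use three standard inequalities. For $\zeta\in\mathcal Q$ and deterministic $B$, the definition of $\mathcal Q$ gives
$$\big\||B\zeta|\big\|_{2q}\lesssim\|B\|_{HS}.\tag{3.2}$$
Minkowski's inequality gives $\|(\sum_iY_i^2)^{1/2}\|_q^2\le\sum_i\|Y_i\|_q^2$. Burkholder's inequality for Hilbert space valued martingales with $M_0=0$ gives
$$\big\|\max_k|M_k|\big\|_q^2\lesssim\sum_k\big\||M_k-M_{k-1}|\big\|_q^2.$$

Call a random variable $\Theta\ge1$ *admissible* if $\|\Theta\|_q\lesssim1$. Finitely many admissible variables can be replaced by a constant multiple of their sum, so we denote them all by $\Theta$. Finally, $\nu(H)$ is the number of negative eigenvalues of a symmetric matrix $H$.

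### 3.1. Two lemmas

The first lemma is a form of the usual Schur complement reduction; compare [10, 16].

**Lemma 3.1.** *Let $\mathbf S=\begin{pmatrix}s_0&y^\top\\y&S\end{pmatrix}$ be symmetric, with $s_0\in\mathbb R$. Suppose that $\|(\mu-S)^{-1}\|\le1/\gamma$ and $\nu(\mu-S)=j-1$. Put $u=(\mu-S)^{-1}y$ and $\rho=s_0+y^\top u-\mu$, and assume $|\rho|\le\gamma/2$.*

*Then the $j$-th eigenvalue $\hat\mu$ of $\mathbf S$ is at distance at least $\gamma/2$ from the others. It has an eigenvector $(1,\hat u)$, and*
$$|\hat u-u|\le2|\rho||u|/\gamma,\qquad|\hat\mu-s_0-y^\top u|\le2|\rho||u|^2.$$

*Proof.* On $|x-\mu|<\gamma$, the function $s_0+y^\top(x-S)^{-1}y-x$ has derivative at most $-1$, and it equals $\rho$ at $\mu$. It therefore has a zero $\hat\mu$ with $|\hat\mu-\mu|\le|\rho|$. This is an eigenvalue of $\mathbf S$ with eigenvector $(1,\hat u)$, where $\hat u=(\hat\mu-S)^{-1}y$.

By interlacing, the eigenvalues of $\mathbf S$ with index below $j$ are at least $\mu+\gamma$, and those with index above $j$ are at most $\mu-\gamma$. So $\hat\mu$ is the $j$-th. The bounds follow from
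$$\hat u-u=(\mu-\hat\mu)(\hat\mu-S)^{-1}u,\qquad\hat\mu-s_0-y^\top u=(\mu-\hat\mu)u^\top\hat u.\qquad\square$$

The key step is to control a resolvent inside a spectral gap that has moved far from its population position. We add the random rank-one terms one at a time and offset each by a deterministic shift, so that the inverse is nearly a martingale.

Moving the spectral parameter along rank-one updates is the idea of the barrier method [4, 17]. A martingale version for ridge resolvents is due to Cheng and Montanari [7]; see also [6] for dimension-free spectral laws. Here the matrix is indefinite, and we also track its inertia. This gives a dimension-free counterpart of exact separation [2].

**Lemma 3.2.** *Let $(\zeta_k,z_k)$, $1\le k\le N$, be independent random pairs in $\mathbb R^d\times\mathbb R^m$. Assume that $\zeta_k\in\mathcal Q$, $\mathbb E\zeta_kz_k^\top=0$ and $\sigma_k=\||z_k|\|_{2q}\in(0,\infty)$. Let $H_0$ be deterministic and symmetric with inverse $G_0$. Let $\tau\in\mathbb R$ and $\alpha_k>0$ satisfy $\alpha_k\tau\ne1$. Put*
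$$\Sigma_k=\mathbb E\zeta_k\zeta_k^\top,\qquad\omega_k=\frac{\alpha_k}{1-\alpha_k\tau},\qquad|\omega|^2=\sum_k\omega_k^2,\qquad s^2=\sum_k\omega_k^2\sigma_k^2,$$
$$H=H_0+\sum_k(\omega_k\Sigma_k-\alpha_k\zeta_k\zeta_k^\top),\qquad Y=\sum_k\alpha_k\zeta_kz_k^\top,\qquad Y^\circ=\sum_k\omega_k\zeta_kz_k^\top.$$
*Let $g\ge\|G_0\|_{HS}+\max_k|\operatorname{tr}(\Sigma_kG_0)-\tau|$ and $\phi=g|\omega|$. Fix deterministic matrices $B\ne0$ and $O$ of compatible sizes, with $\|O\|\le1$.*

*Then there is an admissible $\Theta$ such that, on $\{\phi\Theta\le1\}$, the inverse $G=H^{-1}$ exists and:*

*(a) $\nu(H)=\nu(H_0)+\#\{k:\alpha_k\tau>1\}$;*

*(b) $\Delta=B(G-G_0)B^\top$ satisfies $\|\Delta\|_{HS}+|\operatorname{tr}(O\Delta)|\lesssim\Theta|\omega|\,\|BG_0\|_{HS}^2$;*

*(c) $\|BGY-BG_0Y^\circ\|_{HS}\lesssim\Theta^2\phi s\|BG_0\|_{HS}$;*

*(d) $\|Y^\top GY+\sum_k(\alpha_k-\omega_k)z_kz_k^\top\|_{HS}\lesssim\Theta^2gs^2$.*

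*Proof.* **Step 1: normalisation.** We may assume $\phi\le1/4$, since otherwise $\Theta=4$ makes the event empty. The claims are invariant under $(H_0,\alpha_k,\tau,g)\mapsto(gH_0,g\alpha_k,\tau/g,1)$, under rescaling $B$, and under a common rescaling of the $z_k$. So assume
$$g=\|BG_0\|_{HS}=1,\qquad s=|\omega|=\phi.$$
With $\pi_k=1+\sigma_k$, we then have $\sum_k\omega_k^2\pi_k^2\le4\phi^2$.

Let $H_k$ be defined like $H$, using only the first $k$ summands. Put $Y_0=[I,B^\top,0]$ and $\mathbf z_k=(0,0,z_k)$, and let $Y_k=Y_{k-1}+\alpha_k\zeta_k\mathbf z_k^\top$. When $H_k$ is invertible, put
$$G_k=H_k^{-1},\qquad U_k=G_kY_k,\qquad R_k=Y_k^\top G_kY_k+\sum_{l\le k}(\alpha_l-\omega_l)\mathbf z_l\mathbf z_l^\top.$$
The matrix $R_k$ has $3\times3$ blocks. Its first block row is $U_k$ and its $(1,1)$ block is $G_k$. Also $\|U_0\|_{HS}\le2$. Define
$$\Psi_k(U)=\mathbf z_k\zeta_k^\top U+U^\top\zeta_k\mathbf z_k^\top+U^\top(\zeta_k\zeta_k^\top-\Sigma_k)U.$$
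For deterministic $U$ this has mean zero. By (3.2) and Cauchy–Schwarz,
$$\big\|\|\Psi_k(U)-\Psi_k(U')\|_{\rm tr}\big\|_q\lesssim\pi_k\|U-U'\|_{HS}\quad\text{if }\|U\|_{HS},\|U'\|_{HS}\le6.\tag{3.3}$$

**Step 2: one update.** Suppose that $H_{k-1}$ is invertible and $\|R_{k-1}-R_0\|_{HS}\le1$. Then $\|G_{k-1}\|_{HS}\le2$, $\|U_{k-1}\|_{HS}\le3$ and $\|\omega_kG_{k-1}\Sigma_k\|\le1/2$. So $H_{k-1}+t\omega_k\Sigma_k$ is invertible for $0\le t\le1$, with constant inertia. Put
$$\tilde G_k=(H_{k-1}+\omega_k\Sigma_k)^{-1},\quad\tilde U_k=\tilde G_kY_{k-1},\quad\delta_k=\zeta_k^\top\tilde G_k\zeta_k-\tau,\quad v_k=\mathbf z_k+\tilde U_k^\top\zeta_k.$$
We have $\|\tilde G_k\|_{HS}\le4$ and $\|\tilde U_k\|_{HS}\le6$, and
$$G_{k-1}-\tilde G_k=\omega_kG_{k-1}\Sigma_k\tilde G_k,\qquad U_{k-1}-\tilde U_k=\omega_kG_{k-1}\Sigma_k\tilde U_k.\tag{3.4}$$

Suppose also that $|\omega_k\delta_k|\le1/2$. Subtracting $\alpha_k\zeta_k\zeta_k^\top$ multiplies the determinant by
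$$1-\alpha_k\zeta_k^\top\tilde G_k\zeta_k=(1-\alpha_k\tau)(1-\omega_k\delta_k),$$
and raises $\nu$ by zero or one. Thus $H_k$ is invertible and
$$\nu(H_k)=\nu(H_{k-1})+\mathbf 1\{\alpha_k\tau>1\}.\tag{3.5}$$

With $\omega_k'=\omega_k/(1-\omega_k\delta_k)$, the Sherman–Morrison formula gives $U_k=\tilde U_k+\omega_k'\tilde G_k\zeta_kv_k^\top$. Multiplying by $Y_k^\top$ and using $\alpha_k(1+\omega_k'\zeta_k^\top\tilde G_k\zeta_k)=\omega_k'$, we obtain
$$Y_k^\top G_kY_k+\alpha_k\mathbf z_k\mathbf z_k^\top=Y_{k-1}^\top\tilde G_kY_{k-1}+\omega_k'v_kv_k^\top.$$
Together with (3.4), this gives the exact recursion
$$R_k-R_{k-1}=\omega_k\Psi_k(\tilde U_k)+(\omega_k'-\omega_k)v_kv_k^\top-\omega_k^2\tilde U_k^\top\Sigma_kG_{k-1}\Sigma_k\tilde U_k.\tag{3.6}$$
The last two terms have total trace norm at most
$$2\omega_k^2|\delta_k||v_k|^2+72\omega_k^2\le72\,\omega_k^2\pi_k^2\chi_k^2,\qquad\chi_k:=1+|\delta_k|+|v_k|^2/\pi_k^2.\tag{3.7}$$

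**Step 3: stopping.** Let $\mathcal E_0$ be the sure event, and let $M_0=0$ and $V_0=0$. Define recursively
$$M_k=M_{k-1}+\mathbf 1_{\mathcal E_{k-1}}\omega_k\Psi_k(\tilde U_k),\qquad V_k=V_{k-1}+\mathbf 1_{\mathcal E_{k-1}}\omega_k^2\pi_k^2\chi_k^2,$$
$$\mathcal E_k=\mathcal E_{k-1}\cap\{\|M_k\|_{HS}\le1/2,\ V_k\le1/144\}.$$
We claim that these are well defined, and that on $\mathcal E_k$ the matrix $H_k$ is invertible with
$$\|R_k-R_0-M_k\|_{\rm tr}\le72V_k\le6\sqrt{V_k}\le1/2.\tag{3.8}$$
Indeed, the claim for $k-1$ gives the first hypothesis of Step 2 on $\mathcal E_{k-1}$. On $\mathcal E_k$ we have $|\omega_k\delta_k|\le\sqrt{V_k}\le1/2$, which is the second. Then (3.6) and (3.7) give the claim for $k$.

**Step 4: moments.** Both $\mathcal E_{k-1}$ and $\tilde U_k$ depend only on the first $k-1$ pairs, so $(M_k)$ is a martingale. Apply (3.3) with $U'=0$ and Burkholder's inequality. For every deterministic $O'$ with $\|O'\|\le1$,
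$$\big\|\max_k\|M_k\|_{HS}\big\|_q+\big\|\max_k|\operatorname{tr}(O'M_k)|\big\|_q\lesssim\phi.\tag{3.9}$$

On $\mathcal E_{k-1}$, decompose
$$\begin{aligned}\delta_k={}&\big[\zeta_k^\top\tilde G_k\zeta_k-\operatorname{tr}(\Sigma_k\tilde G_k)\big]+\operatorname{tr}\big(\Sigma_k(\tilde G_k-G_{k-1})\big)\\&+\operatorname{tr}\big(\Sigma_k(G_{k-1}-G_0)\big)+\big[\operatorname{tr}(\Sigma_kG_0)-\tau\big].\end{aligned}$$
Each term, restricted to $\mathcal E_{k-1}$, is bounded in $L^q$:

- the first by conditioning, since $\zeta_k\in\mathcal Q$;
- the second by (3.4);
- the third by (3.8), and (3.9) with $O'=\Sigma_k\oplus0$;
- the fourth because $g=1$.

Also $\|\mathbf 1_{\mathcal E_{k-1}}|v_k|\|_{2q}\lesssim\pi_k$ by (3.2). Hence $\|\mathbf 1_{\mathcal E_{k-1}}\chi_k\|_q\lesssim1$, and Minkowski's inequality gives $\|\sqrt{V_N}\|_q\lesssim\phi$.

Combining this with (3.4), (3.8) and (3.9) yields $\|\mathbf 1_{\mathcal E_{k-1}}\|\tilde U_k-U_0\|_{HS}\|_q\lesssim\phi$. By (3.3) and Burkholder's inequality, the martingale sum
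$$M'=\sum_k\mathbf 1_{\mathcal E_{k-1}}\omega_k\big(\Psi_k(\tilde U_k)-\Psi_k(U_0)\big)$$
therefore satisfies $\|\|M'\|_{HS}\|_q\lesssim\phi^2$.

**Step 5: conclusion.** With $O'=0\oplus O\oplus0$, the variable
$$\Theta=1+\phi^{-1}\Big(2\max_k\|M_k\|_{HS}+12\sqrt{V_N}+|\operatorname{tr}(O'M_N)|\Big)+\phi^{-2}\|M'\|_{HS}$$
is admissible, and $\{\phi\Theta\le1\}\subset\mathcal E_N$. On this event, (3.5) gives (a), and the $(2,2)$ block of (3.8) gives (b). Moreover,
$$\Big\|R_N-R_0-\sum_k\omega_k\Psi_k(U_0)\Big\|_{HS}\le\|M'\|_{HS}+72V_N\lesssim\phi^2\Theta^2.$$
Since $U_0=[G_0,G_0B^\top,0]$, the $(2,3)$ and $(3,3)$ blocks give (c) and (d). $\square$

### 3.2. Resolvent estimates

In this subsection the dimension is finite. Write $\mathbf S=n\hat{\mathcal C}/\lambda_j$ in the block form of Lemma 3.1, with coordinate $j$ first. Thus $s_0=n+nI_{j,j}/\lambda_j$. We identify $L$ with its coordinates $(L_k)_{k\ne j}$, and put $A=\operatorname{diag}(a_k)_{k\ne j}$. Choose
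$$\mu=n\ \text{ under (A0)},\qquad\mu=n-1+b\ \text{ under (A1)},\qquad\mu=\mu_j\ \text{ under (A2)}.$$

**Proposition 3.3.** *Suppose that $\varepsilon\le c$ for a small enough $c$. There is an admissible $\Theta$ such that*
$$|L|\le\Theta\ell,\qquad|s_0+\beta-\mu|\le\Theta\sqrt n,\tag{3.10}$$
*and such that the following hold on $\{\varepsilon\Theta\le1\}$, with $u=(\mu-S)^{-1}y$:*

*(i) $\nu(\mu-S)=j-1$ and $\|(\mu-S)^{-1}\|\lesssim\Theta\varepsilon/\sqrt n$;*

*(ii) $|y^\top u-\beta|\lesssim\Theta^2\varepsilon\sqrt n$;*

*(iii) $|u-L|\lesssim\Theta^3\varepsilon\ell$.*

*Proof.* We check below that (A0), with a larger constant, and $|\mu-\beta-n|\lesssim\sqrt n$ hold in every case. Together with Minkowski's inequality, these give (3.10).

**Case (A0).** Put $D=|I-A|^{-1/2}$, $J_0=\operatorname{sign}(I-A)$, $E=D(S/n-A)D$ and $x=Dy/n$. Then $\|E_{kl}\|_q\lesssim(|w_kw_l|/n)^{1/2}$ and $\|x_k\|_q\lesssim(|w_k|/n)^{1/2}$. So, for an admissible $\Theta$,
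$$2\|E\|_{HS}\le\Theta r/\sqrt n,\qquad\|DE\|_{HS}\le\Theta\sqrt{\Lambda r/n},\qquad|x|\le\Theta\sqrt{r/n}.$$
We have $n-S=nD^{-1}(J_0-E)D^{-1}$ and $\|D\|^2\le r$. On $\{\varepsilon\Theta\le1\}$ we have $\|E\|\le1/2$, which gives (i). Claims (ii) and (iii) follow from
$$y^\top u=nx^\top(J_0-E)^{-1}x,\qquad u-L=J_0DE(J_0-E)^{-1}x.$$

**Case (A1).** Burkholder's inequality gives $\|\bar\eta_k\|_{2q}\lesssim n^{-1/2}$ and $\|\sum_t(\eta_{t,k}\eta_{t,l}-\mathbf 1_{k=l})\|_q\lesssim\sqrt n$. Hence (A0) holds. By (3.1), $|\mu-n|\le n\theta^2$, so $\mu\asymp n$.

We apply Lemma 3.2 along the time index, adding a constant coordinate to account for the empirical mean. Take
$$\zeta_t=(1,(\eta_{t,k})_{k\ne j}),\quad z_t=\eta_{t,j},\quad\alpha_t=1,\quad B=[0,A^{-1/2}],\quad H_0=\mu(B^\top B-I).$$
Then $\Sigma_t=I$ and $\mathbb E\zeta_tz_t=0$. By (3.2), $\zeta_t\in\mathcal Q$ after enlarging $\kappa$. Moreover,
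$$G_0=\mu^{-1}\operatorname{diag}(-1,(w_k)),\qquad\nu(H_0)=j.$$
Choose $\tau=\operatorname{tr}G_0=1-n/\mu$. Then $\omega_t=\mu/n$ and $H=\mu B^\top B-\sum_t\zeta_t\zeta_t^\top$. With $g=\|G_0\|_{HS}$, (3.1) gives
$$g\lesssim\theta/\sqrt n,\qquad|\omega|+s\lesssim\sqrt n,\qquad\phi\lesssim\theta,\qquad\|BG_0\|_{HS}=\sqrt\Lambda/\mu.$$

The first diagonal entry of $H$ is $-n$, and its Schur complement is
$$\mu A^{-1}-(\xi_k^\top\xi_l)_{k,l\ne j}=A^{-1/2}(\mu-S)A^{-1/2}.$$
The first entry of $Y$ is $n\bar\eta_j$. Eliminating the first coordinate turns the remaining entries of $Y$ into $(\xi_k^\top\xi_j)_k=A^{-1/2}y$. Block inversion therefore gives
$$\nu(H)=1+\nu(\mu-S),\quad BGB^\top=(\mu-S)^{-1},\quad BGY=u,\quad Y^\top GY=y^\top u-n\bar\eta_j^2.$$

Since $\tau<1$, part (a) of the lemma gives $\nu(\mu-S)=j-1$. Since $BG_0B^\top=\mu^{-1}\operatorname{diag}(1+w_k)$, part (b) gives
$$\|(\mu-S)^{-1}\|\lesssim\theta/\sqrt n+\Theta\Lambda n^{-3/2}\lesssim\Theta\theta/\sqrt n.$$
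This proves (i). Part (d) gives
$$y^\top u=n\bar\eta_j^2+\frac{b-1}n\sum_t\eta_{t,j}^2+O(\Theta^2\theta\sqrt n).$$
This implies (ii), because $|b-1|\le n\theta^2$ and $\theta\sqrt n\ge1$.

Finally, the $k$-th coordinate of $BG_0Y^\circ-L$ is $w_ka_k^{-1/2}\bar\eta_k\bar\eta_j$. The length of this vector has $L^q$-norm $O(\sqrt\Lambda/n)=O(\theta\ell)$, so part (c) gives (iii).

**Case (A2).** Let $\Pi$ be the centring projection on $\mathbb R^n$, and put $T=\Pi\Gamma\Pi+I$ and $\zeta_k=T^{-1/2}\xi_k$. The matrix $T^{-1/2}\Pi\Gamma^{1/2}$ is a contraction, so $\zeta_k\in\mathcal Q$. Furthermore,
$$\|T\|_{HS}\lesssim\sqrt n,\qquad\operatorname{tr}T\lesssim n,\qquad n-\kappa\sqrt n\le\operatorname{tr}T_k\le n.$$
Conditioning and applying (3.2) twice gives
$$\|\zeta_k^\top M\zeta_l\|_q\lesssim\|M\|_{HS}\quad\text{for }k\ne l\text{ and deterministic }M.\tag{3.11}$$
These facts imply (A0) and $|\mu-\beta-n|\le\kappa\sqrt n$.

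Put $F=(\mu-W)^{-1}$. Since $|\mu-n|+\|W\|\lesssim n\varepsilon$, the matrix $F$ is positive definite and
$$\|nF-I\|+\|\mu F-I\|\lesssim\varepsilon.\tag{3.12}$$
We now apply Lemma 3.2 along the indices $k\ne j$. Let $f_k$ be the unit coordinate vectors, and take
$$\alpha_k=a_k,\qquad\tau=1,\qquad z_k=a_k^{-1/2}f_k,\qquad G_0=T^{1/2}FT^{1/2}.$$
Then $\omega_k=w_k$ and $s^2=\Lambda$. Also $\mathbb E\zeta_kz_k^\top=0$, since $\zeta_k$ is centred.

Let $Z$ have columns $\sqrt{a_k}\,\xi_k$, $k\ne j$, and put $K=ZZ^\top$. Then
$$S=Z^\top Z,\qquad y=Z^\top\xi_j,\qquad H=T^{-1/2}(\mu-K)T^{-1/2},\qquad Y=T^{-1/2}Z.$$
The inequality $\|T^{1/2}MT^{1/2}\|_{HS}\le\|T\|_{HS}\|M\|$ and (3.12) give
$$\|G_0\|_{HS}\lesssim n^{-1/2},\qquad\|nG_0-T\|_{HS}+\|\mu G_0-T\|_{HS}\lesssim\varepsilon\sqrt n.\tag{3.13}$$
By (2.1) and $\mu F=I+WF$,
$$|\operatorname{tr}(\Sigma_kG_0)-1|=\mu^{-1}\big|\operatorname{tr}\big((T_k-T_j)(I+WF)\big)\big|\lesssim(1+h)/\sqrt n.$$
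We may therefore take $g=C(1+h)/\sqrt n$. As $|\omega|\lesssim\theta\sqrt n$, we get $\phi\lesssim\varepsilon$.

First apply the lemma with $B=T^{-1/2}$, so that $\|BG_0\|_{HS}^2\le\|F\|^2\operatorname{tr}T\lesssim1/n$. Parts (a) and (b) give
$$\nu(\mu-K)=j-1,\qquad\|(\mu-K)^{-1}-F\|\lesssim\Theta\theta/\sqrt n.$$
The matrices $K$ and $S$ have the same nonzero eigenvalues, and $\mu\asymp n$. This proves (i).

Next apply the lemma with $B=I$ and $O=\Sigma_j:=\mathbb E\zeta_j\zeta_j^\top$. The identity $(\mu-S)^{-1}Z^\top=Z^\top(\mu-K)^{-1}$ gives
$$u=Y^\top G\zeta_j,\qquad s_0+y^\top u=\mu\,\zeta_j^\top G\zeta_j.$$
We also have $s_0=\zeta_j^\top T\zeta_j$, $L=Y^{\circ\top}T\zeta_j/n$ and $\beta=\operatorname{tr}(\Sigma_j(\mu G_0-T))$. Hence
$$y^\top u-\beta=\mu\,\zeta_j^\top(G-G_0)\zeta_j+\big[\zeta_j^\top(\mu G_0-T)\zeta_j-\beta\big],\tag{3.14}$$
$$u-L=(GY-G_0Y^\circ)^\top\zeta_j+Y^{\circ\top}(G_0-T/n)\zeta_j.\tag{3.15}$$

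For any random matrix $M$ independent of $\zeta_j$, conditioning provides an admissible $\Theta$ with $|M\zeta_j|\le\Theta\|M\|_{HS}$. If $M$ is symmetric, we likewise have $|\zeta_j^\top M\zeta_j-\operatorname{tr}(\Sigma_jM)|\le\Theta\|M\|_{HS}$. This applies to matrices built from $G$, $Y$ and $Y^\circ$, where we set $G=0$ if $H$ is singular.

By part (b), the first term in (3.14) is $O(\Theta^2\theta\sqrt n)$. By (3.13), the second is $O(\Theta\varepsilon\sqrt n)$. This proves (ii).

By part (c), the first term in (3.15) is $O(\Theta^3\varepsilon\ell)$. By (3.11), (3.13) and Minkowski's inequality, the length of the second has $L^q$-norm $O(\varepsilon\ell)$. This proves (iii). $\square$

### 3.3. Proofs of Theorem 2.2 and Corollary 2.3

*Proof of Theorem 2.2.* If $\varepsilon\ge c$, take $\mathcal A_j=\emptyset$. Otherwise, suppose first that the dimension is finite. Take $\Theta$ from Proposition 3.3 and put $\mathcal A_j=\{\varepsilon\Theta^2<c\}$. Markov's inequality gives $P(\mathcal A_j^c)\lesssim\varepsilon^{q/2}$.

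On $\mathcal A_j$, in the notation of Lemma 3.1, we have $|u|\lesssim\Theta\ell$ and $|\rho|\lesssim\Theta\sqrt n$, and we may take $1/\gamma=C\Theta\varepsilon/\sqrt n$. Thus $|\rho|/\gamma\lesssim\Theta^2\varepsilon$, and the lemma applies if $c$ is small. Using $\ell\le\varepsilon$, it yields
$$|\hat\mu-s_0-\beta|\lesssim\Theta^3\varepsilon\sqrt n,\qquad|\hat u-L|\lesssim\Theta^3\varepsilon\ell,\qquad|\hat u|\lesssim\Theta\ell.$$
Here $\hat\mu=n\hat\lambda_j/\lambda_j$ and $\hat e_j=(e_j+\hat u)/\sqrt{1+|\hat u|^2}$. Consequently,
$$\hat e_j-e_j+\frac{e_j}2|\hat e_j-e_j|^2=\frac{\hat u}{\sqrt{1+|\hat u|^2}}=\hat u+O(|\hat u|^3),\qquad|\hat e_j-e_j|^2=|\hat u|^2+O(|\hat u|^4).$$
It follows that
$$\mathcal R_j(\beta)\lesssim\Theta^4\varepsilon\quad\text{on }\mathcal A_j.\tag{3.16}$$
This proves the theorem in finite dimension.

In infinite dimension, compress both operators to the span of $e_1,\dots,e_d$. Assumption 2.1 is preserved. As $d\to\infty$, the quantities $\varepsilon$, $\beta$, $\ell$ and $L$ of the compressed model converge to the original ones, and the compressions of $\hat{\mathcal C}$ converge in norm.

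By Fatou's lemma, $\Theta=\liminf_d\Theta^{(d)}$ is admissible. On $\mathcal A_j=\{\varepsilon\Theta^2<c\}$, the finite-dimensional bound (3.16) holds along a subsequence on which $\Theta^{(d)}\to\Theta$. Along it, Lemma 3.1 keeps $\hat\lambda_j^{(d)}$ at distance $\gtrsim\lambda_j/\sqrt n$ from the other eigenvalues. The eigenvalue and eigenfunction therefore converge, and (3.16) passes to the limit. $\square$

*Proof of Corollary 2.3.* Let $j\le J$. Condition (A0) holds in every case, so
$$\big\|\|\hat{\mathcal C}-\mathcal C\|_{HS}\big\|_q\lesssim\operatorname{tr}\mathcal C/\sqrt n,\qquad\big\||L_j|\big\|_q\lesssim\ell_j.$$
Also $|\beta_j|\lesssim n$ and $\Lambda_j\ge\lambda_{j+1}/\lambda_j\gtrsim n^{-\mathfrak h}$. Weyl's inequality and $|\hat e_j|=1$ now give the crude bound $\|\mathcal R_j(\beta_j)\|_{2p}\lesssim n^{1+\mathfrak h}$. By Cauchy–Schwarz and Theorem 2.2,
$$\|\mathcal R_j(\beta_j)\|_p\lesssim n^{-\mathfrak a}+n^{1+\mathfrak h-\mathfrak aq/(4p)}\lesssim n^{-\mathfrak a}.$$
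Summing $p$-th powers over $j\le J$ completes the proof. $\square$

## 4. Proofs of Section 2.2

*Proof of Theorem 2.4.* **Sufficiency.** Suppose that $\Lambda=o(n)$ and that $b/\sqrt n$ is bounded. Then $j=o(n)$ by (3.1). Under (A2) we also have $h=0$ and $\|W\|=|b|\|T_1\|=o(n)$. So $\varepsilon\to0$ in both cases.

Under (A1), $\beta=b$. Under (A2), (2.1) gives $\beta=b\operatorname{tr}(T_1^2F)$. Here $\operatorname{tr}(T_1^2F)\asymp1$, by (3.12) and $\operatorname{tr}T_1^2\asymp n$. Theorem 2.2 thus yields
$$\mathcal R_j(c_nb)=o_P(1)\quad\text{for some deterministic }c_n\asymp1.\tag{4.1}$$
If $b=o(\sqrt n)$, this implies $\mathcal R_j(0)=o_P(1)$.

**Necessity of $\Lambda=o(n)$.** Assume $\mathcal R_j(0)=o_P(1)$. We have $\mathbb E|L|^2\gtrsim\ell^2$. This is assumed under (A1), and under (A2) it follows from $\mathbb E(\xi_k^\top\xi_j)^2=\operatorname{tr}T_1^2$. Since $\||L|\|_q\lesssim\ell$ with $q>2$, the Paley–Zygmund inequality gives $P(|L|\ge c\ell)\ge c$.

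Put $x=|\hat e_j-e_j|^2$. The vector $\hat e_j-e_j+xe_j/2$ has squared length $x-x^2/4$. The last two terms of $\mathcal R_j(0)$ therefore give
$$x-x^2/4=|L|^2+o_P(\ell^2),\qquad x=|L|^2+o_P(\ell^2).$$
Subtracting shows that $x=o_P(\ell)$. On the other hand, $x\ge c^2\ell^2/2$ with probability at least $c/2$ for large $n$. Hence $\ell\to0$.

**Necessity of $b=o(\sqrt n)$.** By (3.1), we now have $\max_k|w_k|=o(\sqrt n)$. Deleting coordinates other than $j$ preserves the assumptions and the variable $I_{j,j}$, and does not increase $\Lambda$. We mark the quantities of such a reduced model by a prime.

Suppose that $b\le-2\delta\sqrt n$ along a subsequence, for some $\delta>0$. Delete coordinates $k<j$ one at a time. Each deletion increases the signed sum by $o(\sqrt n)$, and deleting all of them makes it nonnegative. We can thus stop, after $m\geq0$ deletions, with $b'\in[-2\delta\sqrt n,-\delta\sqrt n]$.

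In the reduced model $\lambda_j$ has index $j-m$, and interlacing gives $\hat\lambda_j\le\hat\lambda'_{j-m}$. Applying (4.1) to that model, we obtain
$$\sqrt n\,(\hat\lambda_j-\lambda_j-I_{j,j})/\lambda_j\le-c\delta+o_P(1),$$
a contradiction.

Suppose instead that $b\ge2\delta\sqrt n$ along a subsequence. Keep only the coordinates $k\le d$, where $d>j$ is minimal with $b'\ge\delta\sqrt n$. Then $b'=\delta\sqrt n+o(\sqrt n)$, and $\hat\lambda_j\ge\hat\lambda_j'$ by the max-min principle. By (4.1), the same normalised difference is at least $c\delta+o_P(1)$. This is again a contradiction. $\square$

*Proof of Corollary 2.5.* The upper bound is trivial if $\theta>1$. If $\theta\le1$, Theorem 2.2 gives
$$\mathbb E|\hat e_j-e_j|^2\le\mathbb E|L|^2+C\theta\ell^2+2P(\mathcal A_j^c)\lesssim\ell^2+\theta^{q/2}\lesssim\Lambda/n+(j/n)^{q/4}.$$

For the lower bound, we may assume $\mathbb EX_t=0$. Since $j<n$, the eigenvalue $\hat\lambda_j$ is almost surely simple. Put $x_k=\langle\hat e_j,e_k\rangle$ and
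$$v=\mathbb E(1-x_j^2)\le\mathbb E|\hat e_j-e_j|^2.$$

Fix $k\neq j$, and rotate the law of the observations by an angle $\varphi$ in the plane spanned by $e_j$ and $e_k$. The Fisher information of this Gaussian family is $n(\lambda_j-\lambda_k)^2/(\lambda_j\lambda_k)$. By equivariance, the derivative of $\mathbb E_\varphi[x_jx_k]$ at $\varphi=0$ is $\mathbb E(x_j^2-x_k^2)\ge1-2v$.

If $v\le1/4$, the Cramér–Rao inequality gives
$$\mathbb Ex_k^2\ge\mathbb E(x_jx_k)^2\ge\frac{\lambda_j\lambda_k}{4n(\lambda_j-\lambda_k)^2}.$$
Summing over $k\ne j$ yields $v\ge\Lambda/(4n)$. Hence $v\ge\frac14\min(1,\Lambda/n)$ in all cases. $\square$
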